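\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Second Order Concentration via a Self-Bounding Majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the second order concentration
inequality of G\"otze and Sambale, with a better constant. The maximum of $|f|$
and half the squared length of the gradient of $f$ is shown to be self-bounding,
so that a single Herbst argument suffices. Functions with a first order
Hoeffding term and differentiable functions are treated in the same way.
\end{abstract}

\maketitle

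\section{Introduction}

By the entropy method of M. Ledoux \cite{L}, a function of independent random
variables has subgaussian tails as soon as its discrete gradient is bounded.
For quadratic statistics such as $n^{-1}\sum_{i<j}X_iX_j$, no bound on the
gradient holds uniformly in $n$. Following work on the sphere by S.\,G. Bobkov,
G.\,P. Chistyakov and F. G\"otze \cite{B-C-G}, F. G\"otze and H. Sambale
\cite{G-S} showed that conditions on second order differences still yield
exponential tails. The aim of this note is to simplify the proof of their
theorem.

Let us fix the notation. Throughout Sections 1--4, except in Section 1.2,
$(\Omega,\mathcal{A},\mu)$ is a product of $n$ arbitrary probability spaces,
and $X,\bar X$ are independent with law $\mu$. We identify a function $f$ on
$\Omega$ with $f(X)$. The operator $T_i$ substitutes $\bar X_i$ for $X_i$. We
write $\E_i$, $\bar\E$ and $\E$ for integration over $X_i$, over $\bar X$ and
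over all variables, respectively. With $x_+:=\max(x,0)$, the difference
operators of \cite{G-S} enter only through the norms
\begin{gather*}
|\dd f|^2:=\frac12\sum_{i=1}^n\bar\E(f-T_if)^2,\qquad
|\dd^+f|^2:=\frac12\sum_{i=1}^n\bar\E(f-T_if)_+^2,\\
\lVert\dd^{(2)}f\rVert_\HS^2:=\frac14\sum_{i\ne j}
\bar\E(f-T_if-T_jf+T_iT_jf)^2,
\end{gather*}
where the last sum runs over ordered pairs. The Hoeffding decomposition
\cite{H} of $f$ is the unique representation
\begin{equation}\label{Hoeffding}
f=\sum_{S\subset\{1,\ldots,n\}}h_S
\end{equation}
in which $h_S$ depends only on $(X_i)_{i\in S}$ and $\E_ih_S=0$ for $i\in S$.
Its term of order $k$ is $f_k:=\sum_{|S|=k}h_S$.

We can now state the main result.

\begin{theorem}\label{main}
Let $f\colon\Omega\to\mathbb{R}$ be bounded and measurable with $f_0=f_1=0$.
If, for some $b\ge0$,
$$|\dd|\dd f||\le1\qquad\text{and}\qquad
\int\lVert\dd^{(2)}f\rVert_\HS^2\,d\mu\le b^2,$$
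then
$$\int\exp\Big(\frac{|f|}{5+b^2}\Big)d\mu\le2.$$
\end{theorem}

This implies \cite[Theorem 1.2]{G-S}, which has the same hypotheses and the
larger denominator $2(3+b^2)$. The idea of the proof is to estimate, in place
of $f$, the majorant
$$w:=\max\Big(|f|,\ \frac12|\dd f|^2\Big).$$
Both entries of the maximum have one-sided gradient at most $|\dd f|$, and
$|\dd f|^2\le 2w$ by definition. Thus $w$ is \emph{self-bounding}, in the sense
that $|\dd^+w|^2\le2w$, and its Laplace transform obeys a differential
inequality which can be integrated in one line.

A first order Hoeffding term requires no separate tail estimate. Moreover,
rescaling makes the denominator linear in $b$.

\begin{theorem}\label{linear}
Let $f\colon\Omega\to\mathbb{R}$ be bounded and measurable with $f_0=0$, and
put $Rf:=f-f_1$. If, for some $b_0,b\ge0$,
$$|\dd f_1|\le b_0,\qquad|\dd|\dd Rf||\le1\qquad\text{and}\qquad
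\int\lVert\dd^{(2)}f\rVert_\HS^2\,d\mu\le b^2,$$
then
$$\int\exp\Big(\frac{|f|}{7\max(1,b+b_0)}\Big)d\mu\le2.$$
\end{theorem}

Since $7\max(1,b+b_0)\le12+4b^2+7b_0$, this contains
\cite[Theorem 1.3]{G-S}.

\subsection{Discussion of Related Proofs}

The earlier proofs of second order bounds known to us have two stages. One
shows that $g=|\dd f|$ is concentrated, and the other transfers this
information from $g$ to $f$.

In \cite{G-S}, the first stage is a bound on $\E e^{tg^2}$ modelled on S. Aida,
T. Masuda and I. Shigekawa \cite{A-M-S}. The transfer is the inequality
$\E e^{f-\E f}\le\E e^{2g^2}$ of S.\,G. Bobkov and F. G\"otze \cite{B-G}, which
rests on the variational formula for entropy. Each stage has its own modified
logarithmic Sobolev inequality, and the bounds for $f$ and $-f$ are added at
the end. The most economical treatments we know are those of H. Sambale and
A. Sinulis \cite[Theorem 1.1, Proposition 1.3]{S-S} and of Y. Klochkov and
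N. Zhivotovskiy \cite{K-Z}. They give two-level tail bounds in general
settings, and they retain both stages. The transfer may also be carried out by
$L^p$ inequalities such as those of \cite{B-B-L-M}, see \cite{A-W},
\cite{B-G-S} and the survey \cite{S}, or by restricting $f$ to a set on which
its gradient is small \cite{B-N-T}.

In the present proof there is no transfer. The computation which used to be
applied to $g^2$ in the first stage is applied to $w$, and this already proves
the theorem, for both tails at once. The variational formula, moment
inequalities and truncation of the gradient are not needed.

Our contribution is the choice of $w$ (Lemma \ref{majorant}), which we have not
found in the literature. The other ingredients are known, and we prove them in
full so that the whole argument can be seen. The bound for $\dd^+(g^2)$ within
Lemma \ref{majorant} is \cite[(4.3)]{G-S}, and allowing any upper bound $g$ for
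the gradient follows \cite{S-S}. Lemma \ref{mLSI} goes back to M. Ledoux
\cite{L} and P. Massart \cite{M}; its proof below is a condensed form of the
usual tensorization argument. Lemma \ref{Herbst} is a case of a result of
S. Boucheron, G. Lugosi and P. Massart \cite[Theorem 5]{B-L-M}. Lemma \ref{L2}
is the orthogonality computation behind \cite[Proposition 5.2]{G-S} and the
Efron--Stein inequalities in \cite{B-G-S}.

\subsection{Differentiable Functions}

The same majorant works for the Euclidean gradient. Let $\mu$ be a Borel
probability measure on an open set $G\subset\mathbb{R}^n$, and write
$\Ent(u):=\E u\log u-\E u\log\E u$ with $\E u=\int u\,d\mu$. Suppose that the
logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\Ent(u^2)\le2\sigma^2\,\E|\nabla u|^2
\end{equation}
holds for some $\sigma>0$ and all locally Lipschitz $u$. As in
\cite[Section 7]{G-S}, $|\nabla u|(x)$ stands for
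$\limsup_{y\to x}|u(y)-u(x)|/|y-x|$.

\begin{theorem}\label{smooth}
Assume \eqref{LSI}. Let $f\in\mathcal{C}^2(G)$ and its first partial
derivatives be $\mu$-integrable, with $\E f=0$. If, for some $b_0,b\ge0$,
$$|\E\nabla f|\le\sigma b_0,\qquad
\sup_G\lVert f''\rVert_{\mathrm{Op}}\le1\qquad\text{and}\qquad
\E\lVert f''\rVert_\HS^2\le b^2,$$
then $\int e^{|f|/K}d\mu\le2$ for $K=4\sigma^2\max(1,b+b_0)$. If $b_0=0$, one
may also take $K=2\sigma^2(1+b^2)$.
\end{theorem}

The last assertion is \cite[Theorem 1.4]{G-S}. The first one implies
\cite[Theorem 1.5]{G-S}, where $K=\sigma^2(4+4b^2+5b_0)$.

\subsection{Outline}

In Section 2 we check that $w$ is self-bounding. Section 3 bounds the
exponential moments of such a function in terms of its mean. The mean is
estimated in Section 4, which completes the proofs of Theorems \ref{main} and
\ref{linear}. Section 5 deals with Theorem \ref{smooth}.

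\section{Difference Operators and the Majorant}

The pointwise second order condition is used in the following lemma only.

\begin{lemma}\label{majorant}
Let $f,g$ be bounded measurable functions with $|\dd f|\le g$ and
$|\dd g|\le1$. Then $w:=\max(|f|,g^2/2)$ satisfies $|\dd^+w|^2\le2w$.
\end{lemma}

\begin{proof}
Fix the value of $X$. If $w=|f|$ there, then for all $i$ and all values of
$\bar X_i$,
$$w-T_iw\le|f|-|T_if|\le|f-T_if|,$$
so that $|\dd^+w|\le|\dd f|\le g$. Otherwise $w=g^2/2$, and
$$w-T_iw\le\tfrac12\big(g^2-(T_ig)^2\big)\le g\,(g-T_ig),$$
so that $|\dd^+w|\le g\,|\dd g|\le g$. In both cases
$|\dd^+w|^2\le g^2\le2w$.
\end{proof}

\section{Entropy and Exponential Inequalities}

We need one modified logarithmic Sobolev inequality.

\begin{lemma}\label{mLSI}
For every bounded measurable $h$, we have
$\Ent(e^h)\le2\,\E|\dd^+h|^2e^h$.
\end{lemma}

\begin{proof}
Put $u=u_0:=e^h$ and $u_i:=\E_iu_{i-1}$. As $u_n=\E u$, we have
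$\Ent(u)=\sum_{i=1}^n\E\,u\log(u_{i-1}/u_i)$. The inequality $\log x\le x-1$
at $x=(u_{i-1}/u_i)(T_iu/u)$ gives
$$u\log\frac{u_{i-1}}{u_i}\le u\,(h-T_ih)
+\Big(\frac{u_{i-1}}{u_i}\,T_iu-u\Big).$$
The last bracket has mean zero, because $T_iu$ does not depend on $X_i$,
$\E_i(u_{i-1}/u_i)=1$ and $\E T_iu=\E u$. Next, split $h-T_ih$ into its
positive and negative parts, and interchange $X_i$ and $\bar X_i$ in the term
with the negative part. This yields
$$\E\,e^h(h-T_ih)=\E(e^h-e^{T_ih})(h-T_ih)_+\le\E\,e^h(h-T_ih)_+^2,$$
since $1-e^{-x}\le x$. It remains to sum over $i$.
\end{proof}

For self-bounding functions, the Herbst argument now reads as follows.

\begin{lemma}\label{Herbst}
Let $w$ be bounded and measurable with $|\dd^+w|^2\le2w$. Then, for all $K>4$,
$$\E e^{w/K}\le\exp\Big(\frac{\E w}{K-4}\Big).$$
\end{lemma}

\begin{proof}
For $\lambda>0$, Lemma \ref{mLSI} gives
$\Ent(e^{\lambda w})\le4\lambda^2\,\E we^{\lambda w}$. In terms of
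$\psi(\lambda):=\log\E e^{\lambda w}$, this says
$\lambda\psi'-\psi\le4\lambda^2\psi'$, that is,
$$\frac{d}{d\lambda}\Big[\Big(\frac1\lambda-4\Big)\psi(\lambda)\Big]\le0.$$
The expression in square brackets tends to $\E w$ as $\lambda\downarrow0$.
Hence it is at most $\E w$ at $\lambda=1/K$.
\end{proof}

Since $|f|\le w\le|f|+g^2/2$, any $f,g$ as in Lemma \ref{majorant} therefore
satisfy
\begin{equation}\label{key}
\E e^{|f|/K}\le\exp\Big(\frac{\E|f|+\frac12\E g^2}{K-4}\Big),\qquad K>4.
\end{equation}

\section{Second Moments of First and Second Order Differences}

The two expectations on the right of \eqref{key} are controlled by
orthogonality.

\begin{lemma}\label{L2}
Let $f$ be bounded and measurable. If $f_0=0$, then $\E f^2\le\E|\dd f|^2$. If
$f_0=f_1=0$, then
$$2\,\E f^2\le\E|\dd f|^2\le\E\lVert\dd^{(2)}f\rVert_\HS^2.$$
\end{lemma}

\begin{proof}
By \eqref{Hoeffding}, we have $f-T_if=\sum_{S\ni i}(h_S-T_ih_S)$ and, for
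$i\ne j$,
$$f-T_if-T_jf+T_iT_jf=\sum_{S\ni i,j}(h_S-T_ih_S-T_jh_S+T_iT_jh_S).$$
In either sum, the functions $h_S,T_ih_S,\ldots$ are pairwise orthogonal.
Indeed, of any two of them, one has an argument which the other lacks, and
integrating over that argument gives zero. Each has second moment
$a_S:=\E h_S^2$. Consequently,
\begin{gather*}
\E f^2=\sum_Sa_S,\qquad\E|\dd f|^2=\sum_S|S|\,a_S,\\
\E\lVert\dd^{(2)}f\rVert_\HS^2=\sum_S|S|(|S|-1)\,a_S.
\end{gather*}
Only sets with $|S|\ge1$, respectively $|S|\ge2$, contribute, and the claims
follow.
\end{proof}

We now deduce the results for product measures.

\begin{proof}[Proof of Theorem \ref{main}]
Take $g:=|\dd f|$, which is bounded since $f$ is. By Lemma \ref{L2},
$$\E|f|+\frac12\E g^2\le\frac b{\sqrt2}+\frac{b^2}2\le0.69\,(1+b^2),$$
where the second step holds because $4\cdot0.69\cdot0.19>1/2$. As
$0.69<\log2$, the theorem follows from \eqref{key} with $K=5+b^2$.
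\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take $g:=b_0+|\dd Rf|$ and $r:=\max(1,b+b_0)$. Then $|\dd g|\le1$, and
$|\dd f|\le g$ by the triangle inequality. Second order differences annihilate
$f_1$, so Lemma \ref{L2} gives $\E|\dd Rf|^2\le b^2$ and hence
$\E f^2\le\E g^2\le r^2$. Since $r\ge1$, we may apply \eqref{key} to $f/r$ and
$g/r$. With $K=7$, its right-hand side is at most $e^{1/2}<2$.
\end{proof}

\section{Differentiable Functions: Proof}

Here we use the standard fact that \eqref{LSI} implies the Poincar\'e
inequality $\E u^2\le(\E u)^2+\sigma^2\E|\nabla u|^2$ for integrable, locally
Lipschitz $u$.

\begin{proof}[Proof of Theorem \ref{smooth}]
The function $g:=|\nabla f|$ is $1$-Lipschitz on every ball in $G$. Thus $|f|$
and $g^2/2$ are locally Lipschitz with gradients of modulus at most $g$, and
$w:=\max(|f|,g^2/2)$ satisfies $|\nabla w|^2\le g^2\le2w$. For $M>0$, the
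bounded function $v:=\min(w,M)$ also satisfies $|\nabla v|^2\le2v$, as it is
locally constant on $\{w>M\}$. Applying \eqref{LSI} to $e^{\lambda v/2}$, we get
$\Ent(e^{\lambda v})\le\sigma^2\lambda^2\,\E ve^{\lambda v}$. We integrate as in
Lemma \ref{Herbst}, with $\sigma^2$ in place of $4$, and let $M\to\infty$. By
monotone convergence,
\begin{equation}\label{keysmooth}
\E e^{|f|/K}\le\exp\Big(\frac{\E|f|+\frac12\E g^2}{K-\sigma^2}\Big),
\qquad K>\sigma^2.
\end{equation}

Put $B:=b+b_0$. The Poincar\'e inequality, applied to each $\partial_if$ and
then to $f$, yields $\E g^2\le\sigma^2B^2$ and $\E f^2\le\sigma^4B^2$. Hence
$$\E|f|+\tfrac12\E g^2\le\sigma^2\big(B+\tfrac12B^2\big)
\le\tfrac12\sigma^2(1+2B^2),$$
and the right-hand side of \eqref{keysmooth} is at most $e^{1/2}$ for
$K=2\sigma^2(1+B^2)$. For $b_0=0$, this is the last assertion of the theorem.
The first one follows by applying the same bound to $f/\max(1,B)$, which
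satisfies the hypotheses with $b+b_0\le1$.
\end{proof}

\end{document}
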